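\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Burgers fluctuations for a weakly anharmonic chain]
{A short derivation of the stochastic Burgers equations for a weakly
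anharmonic chain with momentum exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of weakly anharmonic oscillators in equilibrium, in which
neighboring particles exchange their momenta at random times. Hayashi and Olla
derived two independent stochastic Burgers equations as the diffusive limit of
its recentered phonon fields. We give a shorter proof of their theorem. The
nonlinear part of the tension is written in such a way that one virial
identity treats its quadratic and cubic terms together. Only one factor of each
quadratic term is averaged, so that no two-block estimate is needed, and
equipartition of energy is no longer a separate step. The computation also
corrects two coefficients of the limiting equation.
\end{abstract}

\keywords{Stochastic Burgers equation, anharmonic chain, virial identity}
\subjclass[2020]{60H15, 60K35}
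\maketitle

\section{Introduction}

Chains of nonlinear oscillators have been a testing ground for statistical
mechanics ever since the experiment of Fermi, Pasta, Ulam and Tsingou
\cite{FPU}. A generic chain is expected to conserve stretch, momentum and
energy, and nothing else. On the Euler scale the equilibrium fluctuations of
these quantities split into a heat mode, which stays at rest, and two
\emph{phonon modes}, which travel in opposite directions at the speed of sound.
Nonlinear fluctuating hydrodynamics \cite{vB,Sp} predicts that at longer times
the phonon modes generically belong to the KPZ universality class.

Rigorous work on these questions usually adds a noise that respects the three
conservation laws, such as a random exchange of neighboring momenta \cite{FFL}.
For the harmonic chain with conservative noise, the phonon modes spread
diffusively \cite{KO} and the energy superdiffusively \cite{JKO}. For an
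anharmonic chain with a stronger noise, the fluctuations on the Euler scale are
obtained in \cite{OX}.

Hayashi and Olla \cite{HO} reached the diffusive scale for the weakly
anharmonic potential $\ve^{-2}V(\ve r)$, where $\ve=n^{-1/2}$ and $n$ is the
space scale. Their theorem states that the two phonon fields, each in its own
moving frame, converge to stationary energy solutions of
\begin{equation}\label{eq:sbe}
\partial_t u^\sigma=\frac\gamma4\,\partial_x^2u^\sigma
+\sigma\frac{\alpha c_3}{8c_2}\,\partial_x(u^\sigma)^2
+\sigma\alpha D_V\,\partial_xu^\sigma
+\sqrt{\gamma\beta^{-1}}\,\partial_x\dot W^\sigma,\qquad\sigma=\pm,
\end{equation}
with independent white noises $\dot W^\pm$. Here $\alpha$ and $\gamma$ are the
intensities of the Hamiltonian flow and of the exchanges, $\beta$ is the
inverse temperature, $c_k=V^{(k)}(0)$, and
\begin{equation}\label{eq:DV}
D_V=\frac{2c_2c_4-3c_3^2}{8\beta c_2^{5/2}}.
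\end{equation}
The purpose of this article is to give a simpler proof of this theorem. Our
statement differs from the printed one in two respects.
\begin{itemize}
\item When $c_3\ne0$, the coefficient of the nonlinearity and the value of
$D_V$ in \cite{HO} need correction. We prove the theorem with the corrected
values, which are those displayed above. Remark \ref{rem:constants} locates the
discrepancies and gives independent checks.
\item A lower bound on $V$, which is used in \cite{HO} and cannot be dropped,
is listed among the hypotheses.
\end{itemize}

The stochastic Burgers equation was first derived from a particle system in
\cite{BG}. Energy solutions were introduced in \cite{GJ,GuJ} and shown to be
unique in \cite{GP}. The central step in proving convergence to them is the
second-order Boltzmann--Gibbs principle. It is obtained from a spectral gap in
\cite{GJ}, and from algebraic decompositions of polynomials in \cite{GJS}.
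Systems with several conservation laws are treated in \cite{GH,CGMO,DS}, among
others. The particular difficulty of the chain is that the noise does not act
on the stretches. The only earlier proof known to us, that of \cite{HO},
overcomes it with a two-block estimate for the stretches, an equipartition
theorem, and a series of replacement lemmas for cubic and quartic monomials
(Lemma 4.3, Section 6 and Appendix C there).

Two observations allow us to do without these. The first is that it suffices to
average \emph{one} factor of a product: a sum $\sum_j\psi_ja_jb_j^\ell$, where
$b^\ell$ is an average on a small macroscopic scale, is already a function of
the macroscopic fields. In the energy current we average the momentum, on which
the noise acts. The second concerns the tension $w$, the derivative of the
potential. After subtracting conserved quantities, it equals
\[
\ve\big\{f(r)w-f'(r)-\E[f']\,(p^2-1)\big\}+O(\ve^3)
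\]
for an explicit quadratic polynomial $f$ (Lemma \ref{lem:tension}). This is the
combination produced by differentiating the virial $\sum_j\psi_jf(r_j)P_j$
along the Hamiltonian flow, where $P_j$ is a truncated primitive of the
momenta. The differentiation is exact, because we keep $w$ as a variable and do
not expand it again. Hence no hierarchy of higher monomials appears.

Much of the framework is borrowed. The compactness scheme, the correction of
the phonon modes by the energy, and the use of the Hamiltonian flow to pass
from stretches to momenta are due to \cite{HO}. Special cases of our virial
occur in Lemmas 6.1 and C.3 there. The one-block estimate is a variant of those
in \cite{GJS,CGMO}, and the averaging of modes seen in a wrong frame follows an
idea of \cite{CGMO,HO}. The map $f\mapsto fw-f'$ is Stein's operator
\cite{St}. No result of \cite{HO} is used. Apart from classical limit theorems,
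we rely only on the uniqueness theorem of \cite{GP}, as \cite{HO} does.

Section \ref{sec:model} contains the model, the theorem and the expansion of
the tension. The martingale decomposition is computed in Section
\ref{sec:mart}, and the main estimate is proved in Section \ref{sec:bg}.
Section \ref{sec:rl} deals with the mode that travels in the opposite
direction. Sections \ref{sec:tight} and \ref{sec:limit} complete the proof. The
appendix recalls the facts we need about energy solutions.

\subsection*{Notation}
We write $\E$ for the expectation in equilibrium, $\bar X=X-\E X$, and
$\|X\|_q=\E[|X|^q]^{1/q}$, with $\|X\|=\|X\|_2$. The relation $a\lesssim b$
means $a\le Cb$, where $C$ depends only on the model, the time horizon $T$ and
the test functions. For a random variable, $X=O(a)$ means $\|X\|\lesssim a$,
and $X=o(1)$ means $\|X\|\to0$ as $n\to\infty$. Translations are denoted by
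$\varphi_z(x)=\varphi(x+z)$. Sums run over $\Z$, and $n$ is always large.

\section{Model and Result}\label{sec:model}

\subsection{Microscopic Dynamics}

\begin{assumption}\label{asm}
The potential $V$ is smooth, $V(0)=V'(0)=0$ and $V''(0)>0$. There are
$a_V,\eta_V>0$ such that
\[
V(r)\ge a_V\min\{r^2,|r|\},\qquad
\max_{0\le k\le5}\,\sup_r e^{-\eta_V|r|}|V^{(k)}(r)|<\infty.
\]
\end{assumption}

Put $\ve=n^{-1/2}$ and $V_n(r)=\ve^{-2}V(\ve r)$. In \cite[Assumption 2.1]{HO}
the lower bound reads $V\ge0$, but \cite[Appendix B]{HO} uses
$V_n(r)\ge a|r|-b$ with $a,b>0$ independent of $n$. This forces $V$ to be
positive off the origin and to grow at least linearly, which gives our bound.
Nonnegativity alone is not enough: for $V(r)=r^2(1-r)^2$ the equilibrium
variance of the stretch diverges with $n$.

A configuration consists of stretches $r_j\in\R$ and momenta $p_j\in\R$,
$j\in\Z$. The tension and the energy at $j$ are
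\[
w_j=V_n'(r_j),\qquad e_j=\tfrac12p_j^2+V_n(r_j).
\]
Let $\pi_k$ exchange $p_k$ and $p_{k+1}$. Fix $\alpha,\gamma>0$ and set
$L=\alpha A+S$, where
\[
A=\sum_j\big\{(p_j-p_{j-1})\partial_{r_j}+(w_{j+1}-w_j)\partial_{p_j}\big\},
\qquad SF=\frac\gamma2\sum_k(F\circ\pi_k-F).
\]
We study the process generated by $n^2L$. It follows Hamilton's equations, and
$\pi_k$ is applied at the jumps of independent Poisson processes $N_k$ of rate
$\gamma n^2/2$.

\subsection{Equilibrium Measures}

Fix $\beta>0$. The process starts from the product measure $\nu_n$ with
marginals proportional to $e^{-\beta e_j}dr_j\,dp_j$. As in \cite{HO}, the
infinite dynamics is assumed to be well defined. We mean this in the usual
sense, which is the one used in \cite[Sections 2.2 and 8]{HO}: the process is
stationary, and its time reversal is the same dynamics with $-\alpha$ in place
of $\alpha$.

We have $V_n(r)\ge a_V\min\{r^2,\sqrt n|r|\}$ and $V_n(r)\to c_2r^2/2$. By
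dominated convergence,
\begin{equation}\label{eq:moments}
\limsup_{n\to\infty}\E\big[e^{\eta(|r_j|+|p_j|)}\big]<\infty
\qquad\text{for every }\eta>0.
\end{equation}

Call $F$ an \emph{observable} if it is a series of translates of finitely many
local polynomials in $p_j,r_j,V_n(r_j)$, with coefficients that are smooth in
time and decay rapidly in space, together with their time derivatives. Write
$F_t$ for its value at time $t$. Inside time integrals, functions are evaluated
along the process. Define $M$ and $\hat M$ by $M_0=\hat M_0=0$ and, for
$0\le s\le t\le T$,
\begin{equation}\label{eq:dynkin}
\begin{aligned}
M_t-M_s&=F_t-F_s-\int_s^t(\partial_u+\alpha n^2A+n^2S)F\,du,\\
\hat M_{T-s}-\hat M_{T-t}&=F_s-F_t-\int_s^t(-\partial_u-\alpha n^2A+n^2S)F\,du.
\end{aligned}
\end{equation}
Then $M$ is a martingale for the process, and (the right-continuous version of)
$\hat M$ is a martingale for the process reversed at time $T$. Both predictable
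brackets grow at the rate $\frac{\gamma n^2}2\sum_k(F\circ\pi_k-F)^2$. For
finite sums this is Dynkin's formula, and by \eqref{eq:moments} it extends to
observables by truncation in $L^2$.

The next estimates are standard consequences of time reversal, compare
\cite[Lemma 2.4]{KLO} and \cite{GuJ}.

\begin{proposition}\label{prop:dyn}
Let $0\le s\le t\le T$ and $\tau=t-s$. If $G_k$ are time-dependent local
functions with $G_k\circ\pi_k=-G_k$, then
\begin{equation}\label{eq:odd}
\Big\|\int_s^t\sum_kG_k\,du\Big\|^2\lesssim\frac{\tau}{n^2}\sup_u\sum_k\|G_k\|^2.
\end{equation}
If $F$ is an observable, then
\begin{equation}\label{eq:range}
\Big\|\int_s^tAF\,du\Big\|^2\lesssim\frac1{n^4}\sup_u
\Big\{\|F\|^2+\tau^2\|\partial_uF\|^2+\tau n^2\sum_k\|F\circ\pi_k-F\|^2\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Consider $\sum_k\int_s^tG_k\,(dN_k-\frac{\gamma n^2}2du)$. It is a forward
martingale increment if $G_k$ is evaluated just before each jump, and a
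backward one if $G_k$ is evaluated just after. In both cases its variance is
$\frac{\gamma n^2}2\int_s^t\sum_k\|G_k\|^2du$. Since $G_k$ changes sign at the
jumps of $N_k$, the two increments add up to
$-\gamma n^2\int_s^t\sum_kG_k\,du$. This proves \eqref{eq:odd}. For
\eqref{eq:range}, subtract the two lines of \eqref{eq:dynkin} and solve for
$\int_s^t AF\,du$.
\end{proof}

\subsection{Main Result}

For $\sigma=\pm$ and $\varphi\in\cS(\R)$, the phonon fluctuation fields are
\[
\cX^\sigma_t(\varphi)=\frac1{\sqrt n}\sum_j
\big(\sqrt{c_2}\,\bar r_{j+1}(t)+\sigma p_j(t)\big)\varphi(j/n).
\]
Their dependence on $n$ is not displayed. Energy solutions are defined in
Appendix \ref{app}.

\begin{theorem}\label{thm}
Under Assumption \ref{asm}, for every $T>0$, the pair of recentered fields
\[
\varphi\longmapsto\cX^\sigma_t\big(\varphi_{\sigma\sqrt{c_2}\,\alpha nt}\big),
\qquad\sigma=\pm,
\]
converges in distribution in $D([0,T],\cS'(\R)^2)$ to $(u^+,u^-)$, where
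$u^\sigma$ is the stationary energy solution of
\eqref{eq:sbe}--\eqref{eq:DV}. The noises $\dot W^+$ and $\dot W^-$ are
independent, and so are the processes $u^+$ and $u^-$.
\end{theorem}

\begin{remark}\label{rem:constants}
This is \cite[Theorem 2.4]{HO} with the following corrections. Nothing in this
remark is used in the proof.

(a) The moving frame is printed there with the opposite sign. Ours is the sign
used in the proofs of \cite{HO}.

(b) The coefficient of the nonlinearity is printed as $\alpha c_3/(8c_2^2)$.
It agrees with ours when $c_2=1$, and the change of variables in Section
\ref{sec:relations} then forces $\alpha c_3/(8c_2)$. A factor $c_2$ is lost in
the formula for $F_j^{\sigma,2}$ in \cite[Section 3.1]{HO}.

(c) The drift constant is printed as $(c_2c_4-c_3^2)/(4\beta c_2^{5/2})$. In
the proof of \cite[Lemma 3.3]{HO}, the product $r_jr_{j+1}$ is treated as
$\bar r_j\bar r_{j+1}$. Since $\E r_j$ is of order $\ve$, the difference
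contributes to the drift, and restoring it gives \eqref{eq:DV}. As a check,
take $\beta=c_2=1$. The thermodynamic sound speed at zero tension is
$\{\Var r-\Cov(r,e)^2/\Var e\}^{-1/2}$, see \cite{Sp}. Expanding the Gibbs
measure gives
\[
\Var r=1+(c_3^2-\tfrac12c_4)\ve^2+o(\ve^2),\qquad
\Cov(r,e)=-\tfrac12c_3\ve+o(\ve),\qquad\Var e=1+o(1).
\]
The sound speed is therefore $1+(2c_4-3c_3^2)/(8n)+o(1/n)$, in agreement with
\eqref{eq:DV}.
\end{remark}

\subsection{Some equilibrium relations}\label{sec:relations}

The variables $\sqrt{\beta c_2}\,r_j$ and $\sqrt\beta\,p_j$ form a chain of the
same kind, with inverse temperature $1$ and potential
$\beta V(\cdot/\sqrt{\beta c_2})$. This change multiplies the fields by
$\sqrt\beta$ and replaces $(\alpha,c_2,c_3,c_4)$ by
\[
\big(\alpha\sqrt{c_2},\ 1,\ c_3\beta^{-1/2}c_2^{-3/2},\ c_4\beta^{-1}c_2^{-2}\big).
\]
Equation \eqref{eq:sbe} transforms in the same way. \emph{From now on we
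therefore take $\beta=c_2=1$.}

We use two elementary bounds for product measures, which we call \emph{static}.
If $a_j$ are the translates of a centered local function of fixed range, then
$\|\sum_jK_ja_j\|^2\lesssim\|a_0\|^2\sum_jK_j^2$. If $a_j=a(r_j,p_j)$ and
$b_j=b(r_j,p_j)$ are centered, then
\begin{equation}\label{eq:static}
\Var\Big(\sum_{j,k}K_{jk}a_jb_k\Big)\le2\|a_0\|_4^2\|b_0\|_4^2\sum_{j,k}K_{jk}^2,
\end{equation}
because $a_jb_k$ and $a_{j'}b_{k'}$ are uncorrelated unless
$\{j,k\}=\{j',k'\}$.

By Taylor's formula, Assumption \ref{asm} and \eqref{eq:moments},
\begin{equation}\label{eq:taylor}
V_n(r)=\frac{r^2}2+\frac{c_3}6\ve r^3+O(\ve^2),\qquad
w=r+\frac{c_3}2\ve r^2+\frac{c_4}6\ve^2r^3+O(\ve^3),
\end{equation}
and the errors have these orders in every $L^q$, $q<\infty$. Integration by
parts gives $\E[\phi(r)w]=\E[\phi'(r)]$ for polynomials $\phi$. Taking $\phi=r$
and $\phi=1$, we find
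\begin{equation}\label{eq:means}
\E r^2=1+O(\ve),\qquad\E w=0,\qquad\E r=-\tfrac12c_3\ve+O(\ve^2).
\end{equation}
Introduce the constants
\[
m=\frac{c_3}4,\qquad\kappa=\frac{4c_4-5c_3^2}{24},\qquad c=1+\frac{D_V}n,
\]
and the variables
\begin{gather*}
\zeta_j=c^2\bar r_j+2m\ve\bar e_j,\qquad
f_j=m\bar r_j+\kappa\ve\big((\bar r_j)^2-\Var r_j\big),\\
g_j=f_jw_j-mp_j^2-2\kappa\ve\bar r_j.
\end{gather*}
Note that $\partial_{r_j}f_j=m+2\kappa\ve\bar r_j$. Hence $\E[f_jw_j]=m$, and
all three variables are centered.

\begin{lemma}[Expansion of the tension]\label{lem:tension}
The difference $w_j-\zeta_j-\ve g_j$ is a centered function of $r_j$, and it is
$O(\ve^3)$.
\end{lemma}

\begin{proof}
The difference is centered and the terms in $p_j^2$ cancel, so we may compute
modulo constants. We drop the index $j$. By \eqref{eq:means},
$f=mr+\ve\{\frac12mc_3+\kappa(r^2-1)\}+O(\ve^2)$ in every $L^q$. By
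\eqref{eq:taylor}, modulo constants and $O(\ve^3)$,
\begin{align*}
\zeta-m\ve p^2&\equiv r+m\ve r^2+\ve^2\big\{\tfrac13mc_3r^3+2D_Vr\big\},\\
\ve g+m\ve p^2&\equiv m\ve r^2
+\ve^2\big\{(\tfrac12mc_3+\kappa)r^3+(\tfrac12mc_3-3\kappa)r\big\}.
\end{align*}
The sum of these lines is the expansion \eqref{eq:taylor} of $w$, since
\[
2m=\tfrac12c_3,\qquad\tfrac56mc_3+\kappa=\tfrac16c_4,\qquad
2D_V+\tfrac12mc_3=3\kappa.\qedhere
\]
\end{proof}

\section{Martingale decomposition}\label{sec:mart}

We work in frames moving at the corrected sound speed
$v_n=\alpha cn=\alpha n+\alpha D_V$. This removes the transport term from
\eqref{eq:sbe} until the last step of the proof. Fix $\sigma=\pm$ and
$\varphi\in\cS(\R)$. For integer or half-integer $j$ let
\[
x_j=\frac jn+\sigma v_nt,\qquad\psi_j=\varphi'(x_j).
\]
Then $\sum_j\psi_j^2\lesssim n$. The modified phonon field is
\begin{equation}\label{eq:Y}
\cY^\sigma_t(\varphi)=\frac1{\sqrt n}\sum_j
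\big\{c^{-1}\zeta_j\,\varphi(x_j)+\sigma p_j\,\varphi(x_{j+1/2})\big\}.
\end{equation}
The momenta are placed at half-integers so that $A$ produces only centered
differences of $\varphi$. Let
\[
\cI^\sigma_t(\varphi)=\int_0^tn^2S\cY^\sigma_s(\varphi)\,ds,\qquad
\cB^\sigma_t(\varphi)=\int_0^t(\partial_s+\alpha n^2A)\cY^\sigma_s(\varphi)\,ds.
\]
By \eqref{eq:dynkin}, with a forward martingale $\cM^\sigma$ and a backward
martingale $\hat\cM^\sigma$,
\begin{equation}\label{eq:decomp}
\begin{aligned}
\cY^\sigma_t&=\cY^\sigma_0+\cI^\sigma_t+\cB^\sigma_t+\cM^\sigma_t,\\
\cY^\sigma_{T-t}&=\cY^\sigma_T+(\cI^\sigma_T-\cI^\sigma_{T-t})
-(\cB^\sigma_T-\cB^\sigma_{T-t})+\hat\cM^\sigma_t.
\end{aligned}
\end{equation}
The jumps of these martingales are read off from \eqref{eq:Y}:
\begin{equation}\label{eq:jump}
\cY^\sigma_t(\varphi)\circ\pi_k-\cY^\sigma_t(\varphi)
=n^{-3/2}\big\{\sigma(p_k-p_{k+1})\psi_k+\ve R_k\big\},\qquad
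\sum_k\big(\|R_k\|^2+\|R_k\|_4^4\big)\lesssim n.
\end{equation}
All $L^2$ bounds in this section are uniform in time and over the translates of
$\varphi$.

\begin{lemma}\label{lem:drift}
Let $Q=\sum_j\psi_j(\sigma g_j+2mw_jp_{j-1})$. Then
\begin{align}
n^2S\cY^\sigma_t(\varphi)
&=\tfrac\gamma4(\cX^\sigma_t-\cX^{-\sigma}_t)(\varphi''_{\sigma v_nt})+O(\ve),
\label{eq:sym}\\
(\partial_t+\alpha n^2A)\cY^\sigma_t(\varphi)&=-\alpha Q+O(\ve).\label{eq:anti}
\end{align}
Moreover $\|Q\|^2\lesssim n$, and
\begin{equation}\label{eq:crude}
\|\cY^\sigma_t(\varphi)-\cY^\sigma_s(\varphi)\|^2\lesssim|t-s|+n|t-s|^2.
\end{equation}
\end{lemma}

\begin{proof}
On the sequences $(p_j)$ and $(p_j^2)$, the operator $S$ acts as $\gamma/2$
times the discrete Laplacian. Summation by parts and the static bound give
\[
n^2S\cY^\sigma_t(\varphi)
=\frac\gamma{2\sqrt n}\sum_j\sigma p_j\varphi''(x_j)+O(\ve),
\]
which is \eqref{eq:sym}. Next, $Ap_j=w_{j+1}-w_j$ and $A\zeta_j=J_{j+1}-J_j$,
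where $J_j=p_{j-1}(c^2+2m\ve w_j)$ is centered. A centered difference quotient
approximates $\varphi'$ to order $n^{-2}$. Hence
\begin{align*}
\alpha n^2A\cY^\sigma_t(\varphi)&=-\alpha\sqrt n\sum_j
\big\{c^{-1}J_j\psi_{j-1/2}+\sigma w_j\psi_j\big\}+O(n^{-1}),\\
\partial_t\cY^\sigma_t(\varphi)&=\alpha\sqrt n\sum_j
\big\{c\,p_{j-1}\psi_{j-1/2}+\sigma\zeta_j\psi_j\big\}.
\end{align*}
The sum of these lines is
\[
-\alpha\sum_j\Big\{\sigma\,\frac{w_j-\zeta_j}\ve\,\psi_j
+\frac{2m}c\,w_jp_{j-1}\psi_{j-1/2}\Big\}+O(n^{-1}).
\]
Replace $(w_j-\zeta_j)/\ve$ by $g_j$, using Lemma \ref{lem:tension}, and
$c^{-1}\psi_{j-1/2}$ by $\psi_j$. By the static bound each replacement costs
$O(\sqrt n\cdot n^{-1})=O(\ve)$. This proves \eqref{eq:anti}.

The static bound also shows that $\|Q\|^2\lesssim n$ and that \eqref{eq:sym} is
$O(1)$. By \eqref{eq:jump},
$\|\cM^\sigma_t(\varphi)-\cM^\sigma_s(\varphi)\|^2\lesssim|t-s|$. Together
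these give \eqref{eq:crude}.
\end{proof}

\begin{lemma}\label{lem:close}
The difference $\cY^\sigma_t(\varphi)-\cX^\sigma_t(\varphi_{\sigma v_nt})$ is
$O(\ve)$ for each $t$. It tends to zero in probability, uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
The difference is a sum of three terms
$H_t=n^{-1}\sum_j\bar\eta_j\phi^n(x_j)$, where $\eta\in\{r,p,e\}$ and
$(\phi^n)$ is bounded in $\cS(\R)$. By independence
$\|H_t\|_4\lesssim n^{-1/2}$, which gives the first claim. Since $\eta$ is
conserved, summation by parts gives $\|(\partial_t+n^2L)H\|\lesssim\sqrt n$.
As in \eqref{eq:jump}, the martingale $M$ associated with $H$ satisfies
$\|M_T\|^2\lesssim n^{-1}$. With the grid $t_i=in^{-3/2}$ in $[0,T]$,
\[
\sup_{t\le T}|H_t|\le\max_i|H_{t_i}|+2\sup_{t\le T}|M_t|
+n^{-3/4}\Big(\int_0^T|(\partial_t+n^2L)H|^2dt\Big)^{1/2}.
\]
The fourth moment of the first term is $\lesssim n^{3/2}n^{-2}$. The second
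term is $O(n^{-1/2})$ by Doob's inequality, and the third is $O(n^{-1/4})$.
\end{proof}

\section{The second-order Boltzmann--Gibbs principle}\label{sec:bg}

Fix an even probability density $\chi\in C_c^\infty(-\frac12,\frac12)$. For
real $\ell\ge1$ define
\[
\rho_0=0,\qquad
\rho_i=\rho_{-i}=\int_{(i-1)/\ell}^{i/\ell}(\chi*\chi)(x)\,dx\quad(i\ge1),\qquad
a_j^\ell=\sum_k\rho_{k-j}a_k.
\]
The weights satisfy $\sum_i\rho_i=1$ and $0\le\rho_i\lesssim1/\ell$. The
averaged version of $Q$ is
\[
Q^\ell=\sum_j\psi_j\big\{\sigma(f_jw_j^\ell-mp_jp_j^\ell)+2mw_jp_j^\ell\big\}.
\]
It is centered because $\rho_0=0$, so \eqref{eq:static} gives
\begin{equation}\label{eq:Ql}
\|Q^\ell\|^2\lesssim n/\ell.
\end{equation}

\begin{proposition}\label{prop:bg}
If $\ell\ge1$, $0\le s<t\le T$ and $\tau=t-s\ge n^{-2}$, then
\begin{equation}\label{eq:bg}
\Big\|\int_s^t(Q-Q^\ell)\,du\Big\|^2\lesssim\frac{\tau\ell}n+\frac{\tau^2}\ell.
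\end{equation}
\end{proposition}

\begin{proof}
Write $G\simeq G'$ if \eqref{eq:bg} holds with $G-G'$ in place of $Q-Q^\ell$.
This is the case, in particular, when $\|G-G'\|^2\lesssim\ell/n+1/\ell$.

Let $h_i=\mathbf 1_{\{i\ge0\}}-\sum_{k\le i}\rho_k$. Then $|h_i|\le1$, $h_i=0$
for $|i|>2\ell$, and $h_i-h_{i-1}=\mathbf 1_{\{i=0\}}-\rho_i$. Consequently
\begin{equation}\label{eq:h}
\sum_ih_i^2\lesssim\ell,\qquad\sum_i(h_i-h_{i-1})^2\le2,\qquad
a_j-a_j^\ell=\sum_kh_{k-j}(a_k-a_{k+1})
\end{equation}
for every sequence $(a_k)$.

In the rest of the proof $a_j$ stands for one of $\bar r_j,w_j,f_j$. These
variables are centered, independent for different $j$, and independent of the
momenta. So, for any functions $\Theta_j$ of the momenta,
\begin{equation}\label{eq:orth}
\Big\|\sum_ja_j\Theta_j\Big\|^2=\|a_0\|^2\sum_j\|\Theta_j\|^2.
\end{equation}

\smallskip\noindent\emph{Step 1: moving a momentum.}
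Let $\Theta_j$ be functions of the momenta with
$\Theta_j\circ\pi_{j-1}=\Theta_j$ and $\|\Theta_j\|_4^2\lesssim\ell$. Then
\eqref{eq:odd} applies directly and gives
\begin{equation}\label{eq:move1}
\sum_j\psi_ja_j(p_j-p_{j-1})\Theta_j\simeq0.
\end{equation}
Next let $\theta_{j,k}$ be functions of the momenta with
$\theta_{j,k}\circ\pi_k=\theta_{j,k+1}$ and $\|\theta_{j,k}\|\lesssim1$. We
claim the one-block estimate
\begin{equation}\label{eq:move2}
\sum_j\psi_ja_j\theta_{j,j}\simeq\sum_j\psi_ja_j\sum_k\rho_{k-j}\theta_{j,k}.
\end{equation}
Indeed, by \eqref{eq:h} the difference of the two sides is $\sum_kG_k$, where
\[
G_k=\sum_j\psi_ja_jh_{k-j}(\theta_{j,k}-\theta_{j,k+1}).
\]
We have $G_k\circ\pi_k=-G_k$, and $\sum_k\|G_k\|^2\lesssim n\ell$ by
\eqref{eq:orth}. So \eqref{eq:move2} follows from \eqref{eq:odd}.

The choices $\Theta_j=1$ and $\theta_{j,k}=p_k$ settle the energy current:
\begin{equation}\label{eq:current}
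\sum_j\psi_jw_jp_{j-1}\simeq\sum_j\psi_jw_jp_j\simeq\sum_j\psi_jw_jp_j^\ell.
\end{equation}

\smallskip\noindent\emph{Step 2: the virial.}
Let
\[
F=\sum_j\psi_jf_jP_j,\qquad P_j=\sum_kh_{k-j}p_k.
\]
The variable $P_j$ is Gaussian with variance $\lesssim\ell$, and
$P_j\circ\pi_k-P_j=(h_{k-j}-h_{k+1-j})(p_{k+1}-p_k)$. By \eqref{eq:h} and
\eqref{eq:orth},
\[
\|F\|^2\lesssim n\ell,\qquad\|\partial_tF\|^2\lesssim n^3\ell,\qquad
\sum_k\|F\circ\pi_k-F\|^2\lesssim n.
\]
The right-hand side of \eqref{eq:range} is therefore
$\lesssim\ell/n^3+\tau^2\ell/n+\tau/n\lesssim\tau\ell/n$, so $AF\simeq0$. On
the other hand, \eqref{eq:h} gives $AP_j=-(w_j-w_j^\ell)$. Also
$Af_j=(m+2\kappa\ve\bar r_j)(p_j-p_{j-1})$. Thus $AF\simeq0$ reads
\begin{equation}\label{eq:virial}
\sum_j\psi_jf_j(w_j-w_j^\ell)\simeq m\sum_j\psi_j(p_j-p_{j-1})P_j
+2\kappa\ve\sum_j\psi_j\bar r_j(p_j-p_{j-1})P_j.
\end{equation}

\smallskip\noindent\emph{Step 3: the right-hand side of \eqref{eq:virial}.}
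Since $P_j-P_{j+1}=p_j-p_j^\ell$, summation by parts gives
\[
\sum_j\psi_j(p_j-p_{j-1})P_j
=\sum_j\psi_jp_j(p_j-p_j^\ell)+\sum_j(\psi_j-\psi_{j+1})p_jP_{j+1}.
\]
The last sum has mean $h_{-1}\sum_j(\psi_j-\psi_{j+1})=0$. By \eqref{eq:static}
its variance is $\lesssim\ell/n$. Hence
\begin{equation}\label{eq:first}
\sum_j\psi_j(p_j-p_{j-1})P_j\simeq\sum_j\psi_j(p_j^2-p_jp_j^\ell).
\end{equation}

For the other term, put
\[
\theta_{j,k}=\begin{cases}p_k(p_k-p_{j-1})-1,&k\ge j,\\
p_k(p_k-p_j)-1,&k<j,\end{cases}
\qquad\qquad\Theta_j=P_j-p_j.
\]
Then $\theta_{j,k}\circ\pi_k=\theta_{j,k+1}$ for all $k$, including $k=j-1$.
The function $\Theta_j$ is invariant under $\pi_{j-1}$, because
$h_0-1=h_{-1}$. Finally,
\[
(p_j-p_{j-1})P_j-1=(p_j-p_{j-1})\Theta_j+\theta_{j,j}.
\]
By \eqref{eq:move1} and \eqref{eq:move2},
\begin{equation}\label{eq:second}
\ve\sum_j\psi_j\bar r_j\big\{(p_j-p_{j-1})P_j-1\big\}
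\simeq\ve\sum_j\psi_j\bar r_j\sum_k\rho_{k-j}\theta_{j,k}\simeq0.
\end{equation}
To justify the last relation, note that each of the families
$(\theta_{j,k})_{k\ge j}$ and $(\theta_{j,k})_{k<j}$ is orthogonal. So
$\|\sum_k\rho_{k-j}\theta_{j,k}\|^2\lesssim1/\ell$. By \eqref{eq:orth} the
middle expression has squared norm $\lesssim\ve^2n/\ell=1/\ell$.

Inserting \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:virial}, and
recalling the definition of $g_j$, we obtain
\[
\sum_j\psi_jg_j\simeq\sum_j\psi_j(f_jw_j^\ell-mp_jp_j^\ell).
\]
Together with \eqref{eq:current}, this is $Q\simeq Q^\ell$.
\end{proof}

\section{Riemann--Lebesgue Estimates}\label{sec:rl}

During a time $n^{-3/4}$ each mode is almost constant in its own frame, by
\eqref{eq:crude}, while the two frames separate by a distance of order
$n^{1/4}$. This is enough to average out the opposite mode. The argument uses
only the static bounds of Section \ref{sec:mart}.

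\begin{lemma}\label{lem:rl}
Let $\phi\in C_c^\infty(\R)$, $U_s=\cX^\sigma_s(\phi_{\sigma v_ns})$ and
$Z_s=\cX^{-\sigma}_s(\phi_{\sigma v_ns})$. For every $t>0$, the integrals
\[
\int_0^tZ_s\,ds,\qquad\int_0^tU_sZ_s\,ds,\qquad
\int_0^t\big(Z_s^2-2\|\phi\|_{L^2(\R)}^2\big)\,ds
\]
tend to zero in $L^1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Divide $[0,t]$ into $\lceil n^{3/4}\rceil$ intervals of equal length $\tau$. It
suffices to show that the average of each integrand over $[s,s+\tau]$ tends to
zero in $L^1$, uniformly in $s$. Let
\[
\tilde Z_u=\cX^{-\sigma}_s\big(\phi_{\sigma v_n(s+2u)}\big),\qquad0\le u\le\tau.
\]
Apply \eqref{eq:crude} and Lemma \ref{lem:close} to the mode $\sigma$ with the
test function $\phi$, and to the mode $-\sigma$ with the test function
$\phi_{2\sigma v_n(s+u)}$. This gives
\[
\|U_{s+u}-U_s\|+\|Z_{s+u}-\tilde Z_u\|\lesssim n^{-1/4}.
\]
All these variables are bounded in $L^4$. By the Cauchy--Schwarz inequality we
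may replace $(U_{s+u},Z_{s+u})$ by $(U_s,\tilde Z_u)$ in the three averages.

The variables $\tilde Z_u$ are functions of the single configuration at time
$s$, which has a product law. As $\phi$ has compact support, $\tilde Z_u$ and
$\tilde Z_{u'}$ are independent when $|u-u'|>C/n$. The averages of $\tilde Z_u$
and of $\tilde Z_u^2$ over $[0,\tau]$ thus have variance
$\lesssim1/(n\tau)\to0$. Their means are $0$ and
$2\|\phi\|_{L^2(\R)}^2+o(1)$. This proves the first and third claims. The
second follows from the Cauchy--Schwarz inequality, since $U_s$ does not depend
on $u$.
\end{proof}

\section{Tightness}\label{sec:tight}

We show that each term of \eqref{eq:decomp}, evaluated at $\varphi$, is tight
in $D([0,T],\R)$ with continuous limit points. This property is stable under
sums. Mitoma's theorem \cite{Mi} states that processes in
$D([0,T],\cS'(\R)^d)$ are tight as soon as their evaluations at each element of
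$\cS(\R)^d$ are tight, and that they converge in distribution if, in addition,
their finite-dimensional distributions converge. The terms of
\eqref{eq:decomp}, for both values of $\sigma$, will thus be jointly tight.

At a fixed time, the central limit theorem for independent variables and Lemma
\ref{lem:close} show that $(\cY^+_t,\cY^-_t)$ converges to a pair of white
noises of variance $2$. They are independent, since
$\Cov(r_{j+1}+p_j,r_{j+1}-p_j)\to0$ by \eqref{eq:means}. This covers the
initial values.

\subsection{Martingale Part}
By \eqref{eq:jump}, the predictable bracket of $\cM^\sigma(\varphi)$ and
$\cM^{\sigma'}(\phi)$ equals, up to an error that vanishes in $L^1$,
\[
\frac{\sigma\sigma'\gamma}{2n}\int_0^t\sum_k(p_k-p_{k+1})^2\,
\varphi'\big(\tfrac kn+\sigma v_ns\big)\,\phi'\big(\tfrac kn+\sigma'v_ns\big)\,ds.
\]
Replacing $(p_k-p_{k+1})^2$ by its mean $2$ costs $O(n^{-1/2})$. If
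$\sigma\ne\sigma'$, the remaining Riemann sum is bounded and tends to zero for
each $s>0$, because $v_n\to\infty$. The bracket therefore converges in $L^1$ to
\begin{equation}\label{eq:bracket}
\gamma t\,\mathbf 1_{\{\sigma=\sigma'\}}\langle\varphi',\phi'\rangle_{L^2(\R)}.
\end{equation}
Again by \eqref{eq:jump}, the expected sum of the fourth powers of the jumps on
$[0,T]$ is $\lesssim n^2\cdot n\cdot n^{-6}$. So the largest jump tends to zero
in $L^2$. For martingales with continuous brackets, these two facts are the
hypotheses of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}.
Every finite family of the martingales $\cM^\sigma(\varphi)$ thus converges to
a Brownian motion with covariance \eqref{eq:bracket}. The same argument applies
to $\hat\cM^\sigma$.

\subsection{Symmetric and Antisymmetric Parts}
Let $\tau=t-s\ge0$. By \eqref{eq:sym},
$\|\cI^\sigma_t(\varphi)-\cI^\sigma_s(\varphi)\|^2\lesssim\tau^2$. If
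$\tau\ge n^{-2}$, Proposition \ref{prop:bg} and \eqref{eq:Ql} with
$\ell=n\sqrt\tau$ give
\[
\Big\|\int_s^tQ\,du\Big\|^2\lesssim\frac{\tau\ell}n+\frac{\tau^2n}\ell
\lesssim\tau^{3/2}.
\]
If $\tau\le n^{-2}$, the left-hand side is $\lesssim n\tau^2\le\tau^{3/2}$. By
\eqref{eq:anti}, in both cases
\begin{equation}\label{eq:holder}
\|\cB^\sigma_t(\varphi)-\cB^\sigma_s(\varphi)\|^2\lesssim|t-s|^{3/2}.
\end{equation}
The exponents $2$ and $3/2$ exceed $1$, so $\cI^\sigma(\varphi)$ and
$\cB^\sigma(\varphi)$ are tight in $C([0,T],\R)$ by Kolmogorov's criterion.

\section{Identification of the limit points}\label{sec:limit}

Since $T$ is arbitrary, every subsequence has a further subsequence along which
$(\cY^\sigma,\cI^\sigma,\cB^\sigma,\cM^\sigma)_{\sigma=\pm}$ converges in
distribution, on all compact time intervals, to continuous processes
$(y^\sigma,I^\sigma,B^\sigma,M^\sigma)_{\sigma=\pm}$. We verify that
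$(y^\sigma,B^\sigma)$ satisfies Definition \ref{def:energy} with
\[
\nu=\gamma/4,\qquad D=\gamma,\qquad\Lambda=\sigma\alpha m/2=\sigma\alpha c_3/8.
\]
Condition (i) was checked in Section \ref{sec:tight}.

\subsection{Martingale and Symmetric Parts}
By \eqref{eq:sym} and Lemmas \ref{lem:close} and \ref{lem:rl},
\[
I^\sigma_t(\varphi)=\frac\gamma4\int_0^ty^\sigma_s(\varphi'')\,ds
\]
for $\varphi\in C_c^\infty(\R)$, and by density for $\varphi\in\cS(\R)$. Both
lines of \eqref{eq:decomp} pass to the limit. The martingales are bounded in
$L^2$, so the martingale property passes to the limit as well. Thus $M^\pm$ are
martingales for the filtration generated by $(y^+,y^-,B^+,B^-)$. For every $T$,
the limit of $\hat\cM^\sigma$ is a martingale for the filtration generated by
$(y^\sigma_{T-t},B^\sigma_{T-t}-B^\sigma_T)$. The brackets are given by
\eqref{eq:bracket}. By Fatou's lemma $B^\sigma(\varphi)$ satisfies
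\eqref{eq:holder}, so it has zero quadratic variation. This proves (ii) and
(iii).

\subsection{Antisymmetric Part}
Fix $\delta\in(0,1)$ and take $\ell=\delta n$. Below, $o(1)$ refers to
$n\to\infty$ at fixed $\delta$, and the constants in $\lesssim$ and $O$ do not
depend on $\delta$. Set
\[
\chi^{\delta,x}(z)=\frac1\delta\chi\Big(\frac{z-x}\delta\Big),\qquad
K_{jk}=\frac1n\int_\R\varphi'(x)\chi^{\delta,x}(x_j)\chi^{\delta,x}(x_k)\,dx.
\]
We make two static replacements in $Q^\ell$.

First, replace $f_j$ by $m\bar r_j$ and $w_j$ by $\bar r_j$. The differences
are centered and of order $\ve$ in $L^4$, so the cost is $o(1)$ by
\eqref{eq:static}. The result is
\[
m\sum_{j,k}\psi_j\rho_{k-j}
\big\{\sigma(\bar r_j\bar r_k-p_jp_k)+2\bar r_jp_k\big\}.
\]

Second, replace $\psi_j\rho_{k-j}$ by $K_{jk}$. Both vanish for $|j-k|>2\ell$.
In the integral defining $K_{jk}$ we have $|x-x_j|\le\delta$, and without the
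factor $\varphi'(x)$ the expression for $K_{jk}$ equals
$\ell^{-1}(\chi*\chi)((k-j)/\ell)$. Therefore
\[
|K_{jk}-\psi_j\rho_{k-j}|\lesssim
\frac{\delta+\ell^{-1}+\mathbf 1_{\{j=k\}}}{\ell\,(1+x_j^2)},\qquad
\sum_{j,k}|K_{jk}-\psi_j\rho_{k-j}|^2\lesssim\delta+\frac n{\ell^2}.
\]
By \eqref{eq:static}, the error has variance $\lesssim\delta+o(1)$. Its mean is
$\sigma m(\Var r_0-1)\sum_jK_{jj}=O(\ve/\delta)$.

Write $\mathsf r_x=n^{-1/2}\sum_j\bar r_j\chi^{\delta,x}(x_j)$, and define
$\mathsf p_x$ in the same way from the momenta. We have shown that, uniformly
in time,
\[
Q^\ell=m\int_\R\varphi'(x)
\big\{\sigma(\mathsf r_x^2-\mathsf p_x^2)+2\mathsf r_x\mathsf p_x\big\}\,dx
+O(\sqrt\delta)+o(1).
\]
Let $U^x$ and $Z^x$ be the processes of Lemma \ref{lem:rl} for
$\phi=\chi^{\delta,x}$. Then $U^x=\mathsf r_x+\sigma\mathsf p_x+o(1)$ and
$Z^x=\mathsf r_x-\sigma\mathsf p_x+o(1)$, uniformly in $x$ and in time. Up to
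an error that vanishes in $L^1$, the expression in braces is therefore
\[
\frac\sigma2\big\{(U^x)^2+2U^xZ^x-(Z^x)^2\big\}.
\]
As $\int\varphi'=0$, we may subtract from $(Z^x)^2$ the number
$2\|\chi^{\delta,x}\|_{L^2(\R)}^2$, which does not depend on $x$. By Lemma
\ref{lem:rl} and dominated convergence in $x$, the terms containing $Z^x$ then
vanish in $L^1$ after integration in time. By Lemma \ref{lem:close},
$U^x_s=\cY^\sigma_s(\chi^{\delta,x})+o(1)$. Combining this with \eqref{eq:anti}
and Proposition \ref{prop:bg}, we get
\[
\limsup_{n\to\infty}\E\Big|\cB^\sigma_t(\varphi)+\Lambda\int_0^t\!\int_\R
\varphi'(x)\,\cY^\sigma_s(\chi^{\delta,x})^2\,dx\,ds\Big|\lesssim\sqrt\delta.
\]
The double integral is a continuous function of the path $\cY^\sigma$, because
$\varphi'$ decays rapidly while the Schwartz seminorms of $\chi^{\delta,x}$
grow polynomially in $x$. By Fatou's lemma the same bound holds for
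$(y^\sigma,B^\sigma)$. Letting $\delta\to0$ gives (iv).

\begin{proof}[End of the proof of Theorem \ref{thm}]
The continuous martingales $M^\pm$ have the deterministic brackets
\eqref{eq:bracket} in a common filtration. By L\'evy's characterization they
are independent of each other and of $(y_0^+,y_0^-)$. The two initial values
are also independent. By Theorem \ref{thm:GP}, the law of $y^\sigma$ is
determined, and $y^\sigma$ is a function of $(y_0^\sigma,M^\sigma)$. Hence
$y^+$ and $y^-$ are independent. Their joint law is then determined, and the
whole sequence $(\cY^+,\cY^-)$ converges.

By Lemma \ref{lem:close} and Mitoma's theorem, the fields
$\tilde\cX^\sigma_t(\varphi)=\cX^\sigma_t(\varphi_{\sigma v_nt})$ have the same
joint limit in $D([0,T],\cS'(\R)^2)$. Finally,
\[
\cX^\sigma_t(\varphi_{\sigma\alpha nt})
=\tilde\cX^\sigma_t(\varphi_{-\sigma\alpha D_Vt}).
\]
This change of frame does not depend on $n$. It is continuous on the path
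space, because $z\mapsto\varphi_z$ is locally bounded and locally Lipschitz in
every Schwartz seminorm, uniformly for $\varphi$ in a bounded set. The
recentered fields thus converge jointly to
$u^\sigma_t(\varphi)=y^\sigma_t(\varphi_{-\sigma\alpha D_Vt})$. These are
independent stationary energy solutions of \eqref{eq:sbe}, driven by
independent noises.
\end{proof}

\appendix

\section{Stationary Energy Solution of the Stochastic Burgers Equation}\label{app}

Let $\nu,D>0$ and $\Lambda\in\R$, and consider
\begin{equation}\label{eq:general}
\partial_ty=\nu\,\partial_x^2y+\Lambda\,\partial_xy^2+\sqrt D\,\partial_x\dot W.
\end{equation}
We use the martingale formulation of \cite[Section 2.1]{GP}, with the
mollifiers $\chi^{\delta,x}$ of Section \ref{sec:limit}. A real process $X$ has
zero quadratic variation if $\eta^{-1}\int_0^t(X_{s+\eta}-X_s)^2ds\to0$ in
probability as $\eta\to0$, for every $t$.

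\begin{definition}\label{def:energy}
A continuous $\cS'(\R)$-valued process $y$ is a \emph{stationary energy
solution} of \eqref{eq:general} if there is a continuous $\cS'(\R)$-valued
process $B$, with $B_0=0$, such that the following hold for all
$\varphi\in\cS(\R)$.
\begin{enumerate}
\item[(i)] For each $t$, $y_t$ is a white noise of variance $D/(2\nu)$.
\item[(ii)] The process $B(\varphi)$ has zero quadratic variation, and
\[
M_t(\varphi)=y_t(\varphi)-y_0(\varphi)-\nu\int_0^ty_s(\varphi'')\,ds-B_t(\varphi)
\]
is a martingale for the filtration of $(y,B)$, with bracket
$Dt\|\varphi'\|_{L^2(\R)}^2$.
\item[(iii)] For each $T>0$, the pair $(y_{T-t},B_{T-t}-B_T)_{0\le t\le T}$
also satisfies (ii).
\item[(iv)] For each $t$, in probability,
\[
B_t(\varphi)=-\Lambda\lim_{\delta\to0}\int_0^t\!\int_\R
\varphi'(x)\,y_s(\chi^{\delta,x})^2\,dx\,ds.
\]
\end{enumerate}
The equation with an additional transport term $b\,\partial_xu$ is reduced to
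\eqref{eq:general} by a change of frame: its stationary energy solutions are
the processes $u_t(\varphi)=y_t(\varphi_{-bt})$.
\end{definition}

The driving noise is given by $M_t(\varphi)=-\sqrt D\,W_t(\varphi')$. This
determines $W$, since derivatives of Schwartz functions are dense in $L^2(\R)$.

\begin{theorem}[{\cite[Theorem 2.4]{GP}}]\label{thm:GP}
All stationary energy solutions of \eqref{eq:general} have the same law. Each
of them is almost surely a measurable function of its initial value $y_0$ and
its driving noise $W$.
\end{theorem}

For $\Lambda\ne0$ this function is the Cole--Hopf formula in the cited theorem,
and for $\Lambda=0$ it is the solution formula for the linear equation. The
formulation recalled in \cite[Appendix A]{HO} is that of \cite{GJ},
supplemented by time reversal. The solutions constructed in \cite{GJ} satisfy
Definition \ref{def:energy}, see \cite[Section 2.1]{GP}, so the two
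formulations describe the same law.

\end{document}
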